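# On the rigidity of steady Euler flows on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a steady Euler flow on the round two-sphere with exactly two stagnation points is zonal. Nothing is assumed about the position or degeneracy of these points, or about the relation between vorticity and stream function. The same conclusion holds for flows with one stagnation point in a spherical cap of any radius, and for flows without stagnation points in any spherical zone. We also solve the corresponding free boundary problems: if the speed is a positive constant on each boundary curve, the domain must be a cap or a zone. No domain is required to lie in a hemisphere. The main step is a topological argument, based on a cross-ratio of pairs of points on the same streamline, which supplies a starting position for the moving plane method.

**Keywords:** Incompressible Euler equations, Sphere, Zonal flows, Moving planes, Overdetermined problems.

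## 1. Introduction and main results

Let $D$ be a domain in the unit sphere $\mathbb S^2\subset\mathbb R^3$. We study the stationary Euler equations

$$
\nabla_{\mathbf v}\mathbf v=-\nabla P,\qquad \operatorname{div}\mathbf v=0\qquad\text{in }D, \tag{1.1}
$$

for a tangent velocity field $\mathbf v$ of class $C^2$ and a pressure $P$. A *stagnation point* is a zero of $\mathbf v$. The flow is *zonal* if $\mathbf v(x)=V(a\cdot x)\,a\times x$ for some unit vector $a$ and some function $V$. A stream function $u$ is defined by $\mathbf v=x\times\nabla u$, and the vorticity is $\omega=\Delta u$.

### 1.1. Symmetry of flows in symmetric domains

In the plane, steady flows with the simplest streamline pattern have the symmetry of their domain. Hamel and Nadirashvili [12, 13] proved that flows which stay away from stagnation are parallel in a strip and circular in an annulus. Wang and Zhan [20] proved that a smooth flow in a disk with one interior stagnation point is circular. Drivas and Nualart [7] treated flows in a periodic channel or an annulus whose streamlines are all non-contractible loops.

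On the sphere a stream function has a maximum and a minimum, so the simplest pattern has two stagnation points. This leads to the following question.

> *Must a steady Euler flow on $\mathbb S^2$ with only two stagnation points be zonal?*

The global rigidity theorems known to us on $\mathbb S^2$ assume an equation $\Delta u+f(u)=0$ and restrict $f$. Constantin and Germain [6, Theorem 4] proved that solutions are zonal if $f'<6$. Cao and Wang [4] studied the endpoint case and gave a spectral version of this condition. For general $f$, the moving plane method gives symmetry in domains contained in a hemisphere [15, 16]. To our knowledge the question above has remained open, even for analytic flows. Our first result answers it, and allows the two points to be singular.

**Theorem 1.1.** *Let $N,S$ be distinct points of $\mathbb S^2$, and let $\mathbf v\in C^2(\mathbb S^2\setminus\{N,S\})$ be a bounded solution of (1.1) with $|\mathbf v|>0$ in $\mathbb S^2\setminus\{N,S\}$. Then $S=-N$ and $\mathbf v$ is zonal.*

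**Corollary 1.2.** *A solution $\mathbf v\in C^2(\mathbb S^2)$ of (1.1) which is not zonal has at least three stagnation points. If all of them are non-degenerate, one of them is hyperbolic.*

The hypothesis can also be placed on the vorticity, whose number of critical points is conserved by the Euler evolution.

**Corollary 1.3.** *A smooth steady flow on $\mathbb S^2$ whose vorticity has exactly two critical points is zonal. Consequently, if $\omega_0\in C^\infty(\mathbb S^2)$ has exactly two critical points, its orbit under area-preserving diffeomorphisms contains at most one steady vorticity, up to rotation.*

For these orbits this is a global counterpart of the local correspondence between orbits and steady states obtained by Choffrut and Šverák [5] in planar annular domains.

**Example 1.4.** The function $u=x_1x_2$ satisfies $\Delta u+6u=0$. It gives a non-zonal steady flow with six stagnation points.

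**Example 1.5.** Theorem 1.1 fails in the presence of a Coriolis force. On a sphere rotating with speed $\Omega\neq0$, steady flows satisfy $\mathbf v\cdot\nabla(\Delta u+2\Omega x_3)=0$. The Rossby–Haurwitz wave $u=-\frac\Omega2x_3+\varepsilon x_1x_2$ satisfies $\Delta u+2\Omega x_3=-6u$, and it has exactly two critical points when $\varepsilon$ is small.

A *cap* is a geodesic disk of radius in $(0,\pi)$. A *zone* is a set $\{h_1<a\cdot x<h_2\}$ with $|a|=1$ and $-1<h_1<h_2<1$.

**Theorem 1.6.** *Let $\mathbf v$ be tangent to $\partial D$.*

1. *Let $D$ be an open cap and $N\in D$. If $\mathbf v\in C^2(\overline D\setminus\{N\})$ is a bounded solution of (1.1) in $D\setminus\{N\}$ and $|\mathbf v|>0$ in $\overline D\setminus\{N\}$, then $N$ is the center of $D$ and $\mathbf v$ is zonal.*
2. *Let $D$ be a zone. If $\mathbf v\in C^2(\overline D)$ solves (1.1) and $|\mathbf v|>0$ in $\overline D$, then $\mathbf v$ is zonal.*

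### 1.2. Rigidity for free boundaries

Suppose now that the domain is unknown and the speed is constant on each boundary curve. In the plane, this problem was solved in [13] for the simplest streamline patterns. On the sphere, Serrin-type symmetry is known for domains in a hemisphere [16]. Espinar and Mazet [8] proved it for simply connected domains when $f>0$ and $f(t)\ge tf'(t)$. It is false in general: there are non-symmetric annular examples due to Fall, Minlend and Weth [9], and contractible ones due to Ruiz, Sicbaldi and Wu [18]. We show that the planar hypotheses on stagnation points restore it.

**Theorem 1.7.** *Assume that $\mathbf v$ is tangent to $\partial D$ and that $|\mathbf v|$ is a positive constant on each component of $\partial D$.*

1. *Let $D\subset\mathbb S^2$ be bounded by a $C^2$ Jordan curve and let $N\in D$. If $\mathbf v\in C^2(\overline D\setminus\{N\})$ is a bounded solution of (1.1) without stagnation points in $D\setminus\{N\}$, then $D$ is a cap centered at $N$ and $\mathbf v$ is zonal.*
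2. *Let $D\subset\mathbb S^2$ be the domain between two disjoint $C^2$ Jordan curves. If $\mathbf v\in C^2(\overline D)$ solves (1.1) and has no stagnation point, then $D$ is a zone and $\mathbf v$ is zonal.*

**Remark 1.8.** The proofs use the Euler equations only to obtain the semilinear problem (2.1) below. They therefore also show that, for any locally Lipschitz $f$, a $C^2$ solution of $\Delta u+f(u)=0$ on $\mathbb S^2$ with exactly two critical points is axially symmetric.

### 1.3. Sketch of the proof

Consider Theorem 1.1. As in [13], the stream function solves $\Delta u+f(u)=0$, with its maximum at $N$ and its minimum at $S$. The moving plane method [1, 19, 10] meets two obstacles.

The main one is that it cannot be started in the usual way, because each side of a great circle is a whole hemisphere. We prove that the great circle bisecting $N$ and $S$ is always a starting position. Let $R$ be the reflection in it. We must exclude pairs $Ry\ne y$ on a common streamline. By the maximum principle, such a pair persists when $R$ is deformed along a loop of isometries which are not reflections. The cross-ratio of the pair with $N$ and $S$ lifts to the universal cover of $\mathbb C\setminus\{0,1\}$, because the streamlines are nested Jordan curves. Starting from a pair whose lift is outermost, we choose the loop so as to produce a pair still further out, which is a contradiction. The use of a lifted chord angle is similar to Hopf's proof of the turning tangent theorem [14].

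The second obstacle is that $f$ need not be Lipschitz at the extreme values of $u$. In the planar disk this was overcome in [20] by continuous Steiner symmetrization. Here we use the maximum principle only at intermediate levels, and finish with the quotient argument of Berestycki, Caffarelli and Nirenberg [3].

Section 2 contains the reduction to an elliptic problem and two comparison lemmas. The starting position is obtained in Section 3. Theorems 1.1 and 1.6 and the corollaries are proved in Section 4, and Theorem 1.7 in Section 5.

## 2. Preliminary results

We treat all cases together, removing the exceptional points from the domain. Let $K_+,K_-\subset\mathbb S^2$ be disjoint sets, each of which is a point or the closure of a $C^2$ Jordan domain. From now on,

$$
D=\mathbb S^2\setminus(K_+\cup K_-),
$$

and $D^*$ denotes $\overline D$ with those of $K_\pm$ that are points removed. The flow $\mathbf v\in C^2(D^*)$ is bounded, solves (1.1), is tangent to the boundary curves, and does not vanish in $D^*$. Each of $K_\pm$ is of one of the following types:

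- **(P)** a point;
- **(C)** a closed cap;
- **(F)** a closed Jordan domain on whose boundary $|\mathbf v|$ is constant.

We fix *marked points* $N\in K_+$ and $S\in K_-$. The marked point is the point itself in case (P), the center in case (C), and an arbitrary interior point in case (F).

The first proposition is the spherical form of a reduction in [13]; see also [20, Proposition 2.1].

**Proposition 2.1.** *After multiplication by a non-zero constant, $\mathbf v$ has a stream function $u\in C(\overline D)\cap C^2(D^*)$ such that*

$$
\begin{cases}
\Delta u+f(u)=0,\quad 0<u<1&\text{in }D,\\
u=1\text{ on }\partial K_+,\quad u=0\text{ on }\partial K_-,\\
0<|\nabla u|\le C&\text{in }D^*,
\end{cases} \tag{2.1}
$$

*where $f$ is locally Lipschitz on the interval $u(D^*)$. Each level set of $u$ in $D^*$ is a Jordan curve.*

*Proof.* The flux of $\mathbf v$ through a curve separating $K_+$ from $K_-$ is zero. This follows from boundedness if $K_+$ is a point, and from tangency otherwise. So there is a stream function $u\in C^3(D^*)$. It extends continuously to $\overline D$ and is constant on $\partial K_+$ and on $\partial K_-$. Since $u$ has no critical point in $D$, the two constants differ and $u$ lies strictly between them. We normalize them to be $1$ and $0$.

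The flow of $\nabla u/|\nabla u|^2$ gives a $C^1$ diffeomorphism from $u(D^*)\times\{u=\frac12\}$ onto $D^*$, under which $u$ becomes the first coordinate. Since $D^*$ is connected, each level set is a single Jordan curve. By (1.1) we have $\mathbf v\cdot\nabla\Delta u=0$, so $\Delta u$ is constant on each level set. Thus $\Delta u=-f(u)$. Evaluating this identity along one trajectory of $\nabla u/|\nabla u|^2$ shows that $f\in C^1(u(D^*))$. ∎

**Example 2.2.** For the analytic zonal flow with stream function $u=x_3-x_3^3/3$, one has $f(u)=4x_3(1-x_3^2)\sim8\sqrt{2/3-u}$ near the north pole. So $f$ need not be Lipschitz at a stagnation value.

We extend $u$ to the whole sphere. If $K_\pm$ is not a point, let $h_\pm$ be a conformal map of $K_\pm$ onto the closed unit disk which sends the marked point to $0$. It is $C^1$ up to the boundary, with non-vanishing derivative [17, Theorem 3.5]. Put

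$$
u=2-|h_+|\ \text{ in }K_+,\qquad u=|h_-|-1\ \text{ in }K_-.
$$

Let $A=\mathbb S^2\setminus\{N,S\}$ and $\Gamma_t=\{u=t\}$. The extended function has the following properties.

- It is continuous on $\mathbb S^2$, and attains its maximum only at $N$ and its minimum only at $S$.
- There is a homeomorphism $\gamma:u(A)\times\mathbb R/\mathbb Z\to A$ with $u(\gamma(t,\sigma))=t$, such that $\partial_\sigma\gamma$ is continuous and nowhere zero. In $D^*$ it comes from the preceding proof, and in $K_\pm$ it is continued along the preimages of radii under $h_\pm$.
- The unit normal $\nu$ of the level curves, pointing toward larger values of $u$, is continuous on $A$. The function $u$ increases strictly along any $C^1$ arc whose tangent has positive inner product with $\nu$.

We use four classical facts about $C^2$ solutions of $\Delta w+cw=0$ with $c$ bounded. In conformal coordinates they are statements about the Euclidean Laplacian.

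- *Strong maximum principle* [11, Chapter 3]. A non-negative solution in a connected open set is positive or identically zero.
- *Hopf's lemma* [11, Chapter 3]. If $w>0$ in a disk, $w$ is $C^1$ up to a boundary point $y$, and $w(y)=0$, then $\nabla w(y)\ne0$.
- *Serrin's corner lemma* [19], [10, Lemma S]. Let $w>0$ in a domain bounded near $y$ by two $C^2$ arcs forming a right angle at $y$. If $w$ is $C^2$ up to the boundary and $w(y)=0$, then its first and second derivatives do not all vanish at $y$.
- *Unique continuation* [2]. A solution in a connected open set which vanishes on a non-empty open subset vanishes identically.

For $g\in O(3)$, define

$$
\Phi_g=u\circ g-u.
$$

We call $g$ a *symmetry* if $g(D)=D$ and $\Phi_g=0$ in $D$. A symmetry preserves each of $K_\pm$. We call $g$ *admissible* if it is not a symmetry, $gN\ne N$, and $gS\neq S$. In that case $\Phi_g(N)<0<\Phi_g(S)$, so every zero $y$ of $\Phi_g$ satisfies $y,gy\in A$. Any isometry which maps $N$ to $S$ is admissible.

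**Lemma 2.3.** *If $g$ is admissible, then $\Phi_g$ takes both signs in every neighborhood of each of its zeros.*

*Proof.* Let $\Phi_g(y)=0$ and $t=u(y)$. If $0<t<1$, then $\Phi_g$ satisfies $\Delta\Phi_g+c\Phi_g=0$ near $y$, with $c$ bounded. If $t>1$ or $t<0$, then near $y$ it has the same sign as the harmonic function $\pm(\log|h_\pm|-\log|h_\pm\circ g|)$. So the strong maximum principle and unique continuation are available near every zero with $t\ne0,1$.

We first show that $\Phi_g$ does not vanish on a non-empty open set. Otherwise there is an interval $I$ among $(-1,0)$, $(0,1)$, $(1,2)$ for which the open set

$$
O=\{y\in u^{-1}(I):\Phi_g=0\text{ near }y\}
$$

is non-empty. A limit point of $O$ in $u^{-1}(I)$ is a zero of $\Phi_g$, and so it belongs to $O$ by unique continuation. Since $u^{-1}(I)$ is connected, $O=u^{-1}(I)$. Thus $g$ maps each Jordan curve $\Gamma_t$, $t\in I$, into itself, hence onto itself. If $I=(0,1)$, then $g$ is a symmetry. In the other two cases $g$ fixes $N$ or $S$. This contradicts admissibility.

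For $t\ne0,1$ the lemma now follows from the strong maximum principle.

Let $t=1$; the case $t=0$ is the same. Then $K_+$ is not a point, and $y$ lies on the boundaries of both $K_+$ and $K'=g^{-1}K_+$. Let $\nu,\nu'$ be their inward unit normals at $y$. If $\nu\ne\nu'$, the direction $\nu-\nu'$ enters $K_+$ and leaves $K'$. So $\Phi_g$ is negative in this direction and positive in the opposite one.

Suppose that $\nu=\nu'$. In case (C) the two congruent caps coincide, so $gN=N$, which is excluded. In case (F), suppose that $\Phi_g$ has one sign near $y$. Then near $y$ one of the domains $D$, $g^{-1}D$ contains the other. In the smaller one, $\Phi_g$ solves a linear equation with bounded coefficient, because $f$ is Lipschitz near $1$. Its gradient at $y$, computed from this side, is zero because $|\nabla u|$ is constant on $\partial K_+$. By the strong maximum principle and Hopf's lemma, $\Phi_g$ vanishes on an open set, which is impossible. ∎

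**Lemma 2.4.** *Let $R$ be an admissible reflection in a great circle $E$. If the level curve of $u$ through $y\in E$ is orthogonal to $E$ at $y$, then $y$ is a limit of zeros of $\Phi_R$ which are not on $E$.*

*Proof.* Suppose not. Since $\Phi_R$ is odd under $R$, it is positive in a small half-disk $B^+$ centered at $y$ and bounded by $E$. If $u(y)\ne0,1$, then $\nabla u(y)$ is tangent to $E$. This contradicts Hopf's lemma, applied to $\Phi_R$ or to the harmonic function in the preceding proof.

Let $u(y)=1$; the case $u(y)=0$ is the same. In case (C), orthogonality means that $N\in E$, contrary to admissibility. In case (F), positivity of $\Phi_R$ gives $R(D)\cap B^+\subset D$. Thus $\Phi_R$ is a positive solution of a linear equation with bounded coefficient in $R(D)\cap B^+$, which has a right-angled corner at $y$.

Take conformal coordinates $(s,r)$ centered at $y$, obtained by stereographic projection from $-y$, in which $R(s,r)=(-s,r)$. Derivatives of $u$ are taken from the side of $D$. We have $u_s(y)=0$ and $u_r(y)\ne0$. Differentiating the constant $|\nabla u|^2$ along $\partial K_+$ gives $u_{sr}(y)=0$. Hence all first and second derivatives of $\Phi_R=u(-s,r)-u(s,r)$ vanish at $y$. This contradicts the corner lemma. ∎

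## 3. A starting position for the moving planes

For $e\in\mathbb S^2$, write

$$
H_e=\{x\in\mathbb S^2:x\cdot e>0\},\qquad R_ex=x-2(x\cdot e)e.
$$

In this section $e_0=(N-S)/|N-S|$, $R=R_{e_0}$ and $E=\partial H_{e_0}$. Thus $RN=S$.

**Proposition 3.1.** *We have $u>u\circ R$ in $H_{e_0}$.*

### 3.1. Pairs of points on a streamline

Choose a Möbius coordinate $z:\mathbb S^2\to\mathbb C\cup\{\infty\}$, of either orientation, with $z(N)=0$ and $E=\{|z|=1\}$. Then $z\circ R=1/\bar z$ and $z(S)=\infty$. Set

$$
\mathcal P=\{(x,y)\in A\times A:\ x\neq y,\ u(x)=u(y)\}.
$$

Writing $y=\gamma(t,\sigma)$ and $x=\gamma(t,\sigma+\delta)$ with $0<\delta<1$, we identify $\mathcal P$ with $A\times(0,1)$, with coordinates $(y,\delta)$. The cross-ratio

$$
\zeta(x,y)=z(x)/z(y)
$$

maps $\mathcal P$ into $X=\mathbb C\setminus\{0,1\}$. Let $\widetilde X\to X$ be the universal cover. It is homeomorphic to a plane.

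**Lemma 3.2.** *The map $\zeta$ has a continuous lift $\tilde\zeta:\mathcal P\to\widetilde X$.*

*Proof.* Fix $t\in u(A)$. Let $\varphi$ be a Riemann map from the unit disk onto the Jordan domain $z(\{u>t\})$, with $\varphi(0)=0$. It extends to a homeomorphism of the closures [17, Theorem 2.6]. The loop given by $z(x)=\varphi(-e^{i\theta})$, $z(y)=\varphi(e^{i\theta})$ generates $\pi_1(\mathcal P)\cong\mathbb Z$. The loops

$$
\theta\mapsto\varphi(-re^{i\theta})/\varphi(re^{i\theta}),\qquad 0<r\le1,
$$

lie in $X$ because $\varphi$ is injective, and they converge uniformly to $-1$ as $r\to0$. So $\zeta$ induces the trivial homomorphism on fundamental groups. ∎

A *wall* is a component of the preimage of $(0,1)\cup(1,\infty)$ in $\widetilde X$. The walls form a locally finite family of disjoint, properly embedded lines. Each wall divides $\widetilde X$ into two open *sides*. Its *upper* side is the one which projects into the upper half-plane near the wall.

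A *mirror pair* is an element of $\mathcal P$ of the form $(Ry,y)$. Its cross-ratio is $|z(y)|^{-2}$, so $\tilde\zeta$ maps it into a wall. We call a wall *occupied* if it contains the image of a mirror pair.

Let $\alpha:\widetilde X\to\mathbb R$ be a continuous branch of $\arg(\zeta-1)$. On each wall it is a constant in $\pi\mathbb Z$, and on walls over $(1,\infty)$ it is in $2\pi\mathbb Z$. A *cusp* is a component $U$ of the preimage of $\{0<|\zeta-1|<1\}$. The map $(|\zeta-1|,\alpha):U\to(0,1)\times\mathbb R$ is a covering, hence a homeomorphism. So the walls meet $U$ exactly in the arcs $\{\alpha=j\pi\}$, $j\in\mathbb Z$, and each of these arcs lies in its own wall.

We also write $\alpha$ for $\alpha\circ\tilde\zeta$. As $\delta\to0$ or $\delta\to1$, we have $\zeta\to1$, and the direction of $\zeta-1$ converges to that of $\pm\partial_\sigma(z\circ\gamma)/(z\circ\gamma)$. Both limits are locally uniform in $y$. Therefore $\alpha$ extends continuously to a function $\alpha(y,\delta)$ on $A\times[0,1]$. For $y\in E$ and $j\in\{0,1\}$,

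$$
\alpha(y,j)\in\pi\mathbb Z\iff\text{the level curve through $y$ is orthogonal to $E$ at $y$.} \tag{3.1}
$$

The zero set of $\Phi_R$ is a compact subset of $A$ containing $E$. Fix a compact interval $J\subset u(A)$ whose interior contains the values of $u$ on this set. For small $\delta_0>0$, each of the connected sets

$$
\mathcal P_j=\{(y,\delta)\in\mathcal P:\ u(y)\in J,\ |\delta-j|<\delta_0\},\qquad j=0,1,
$$

is mapped by $\tilde\zeta$ into a single cusp $U_j$.

**Lemma 3.3.** *Only finitely many walls are occupied.*

*Proof.* Since $\alpha$ is bounded on $\mathcal P_j$, the set $\tilde\zeta(\mathcal P_j)\subset U_j$ meets finitely many walls. The remaining pairs with level in $J$ form a compact set, so their image also meets finitely many walls. ∎

**Lemma 3.4.** *There are a point $y_0\in E$ and a component $\mathcal C$ of the complement of the walls such that $\tilde\zeta(x,y_0)\in\mathcal C$ for all $(x,y_0)\in\mathcal P$ with $x$ sufficiently close to $y_0$.*

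*Proof.* Let $y_0$ be a maximum point of $u|_E$ and put $t=u(y_0)$. The connected set $\{u>t\}$ contains $N$ and misses $E$, so it lies in $\{|z|<1\}$. Hence $x\mapsto z(x)/z(y_0)$ maps $\Gamma_t$ onto a $C^1$ Jordan curve in the closed unit disk which surrounds $0$ and passes through $1$. Orient this curve counterclockwise. Its tangent at $1$ then has direction $i$.

Along the curve, a branch of the logarithm runs from $0$ to $2\pi i$. Apart from its endpoints, this path lies in the simply connected set

$$
\Sigma=\{\operatorname{Re}w\le0\}\setminus2\pi i\mathbb Z .
$$

Near both endpoints it lies in the half-strip $\Sigma_0=\{\operatorname{Re}w\le0,\ 0<\operatorname{Im}w<2\pi\}$. Lift $\exp:\Sigma\to X$ to $\widetilde X$ so that it agrees with $\tilde\zeta(\cdot,y_0)$ along the path. The image of $\Sigma_0$ is connected and meets no wall. Let $\mathcal C$ be the component containing it. ∎

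### 3.2. A loop of isometries

**Lemma 3.5.** *There is a continuous family $g_s\in O(3)$, $0\le s\le2\pi$, with $g_0=g_{2\pi}=R$ and $g_sN=S$, which has the following property. If $0<s<2\pi$ and $y,g_sy\in A$, then $g_sy\neq y$ and*

$$
\arg\left(\frac{z(g_sy)}{z(y)}-1\right)\in\left(\frac s2,\ \frac s2+\pi\right)\pmod{2\pi}. \tag{3.2}
$$

*In particular, $z(g_sy)/z(y)\notin[1,\infty)$.*

*Proof.* Let $q$ be a stereographic coordinate with the same orientation as $z$, such that $q(N)=\infty$, $q(S)=\beta\ge0$, and the antipodal map is $q\mapsto-1/\bar q$. Then $z=\kappa/(q-\beta)$ for some $\kappa\ne0$, and $E=\{|q-\beta|=|\kappa|\}$. Since $E$ is a great circle, its two points $\beta\pm|\kappa|$ on the real axis are antipodal. Thus $|\kappa|^2=1+\beta^2$.

Let $\rho_s$ be the rotation $q\mapsto e^{-is}q$, and put $g_s=R\circ\rho_s$. With $q=q(y)$,

$$
\zeta:=\frac{z(g_sy)}{z(y)}=\frac{(e^{is}\bar q-\beta)(q-\beta)}{1+\beta^2}.
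$$

It follows that

$$
(1+\beta^2)\,e^{-is/2}(\zeta-1)=e^{is/2}|q|^2-2\beta\operatorname{Re}(e^{-is/2}q)-e^{-is/2}.
$$

The imaginary part of the right side is $(1+|q|^2)\sin(s/2)>0$. ∎

### 3.3. Proof of Proposition 3.1

Since $u(N)>u(RN)$, it suffices to show that there is no mirror pair. Suppose that there is one.

**Step 1. An outermost wall.** Call the side of a wall which does not contain $\mathcal C$ its *far side*. By Lemma 3.3, we can choose an occupied wall $W$ whose far side $\mathcal F$ is minimal under inclusion. Then

$$
\mathcal F\text{ contains the image of no mirror pair.} \tag{3.3}
$$

Indeed, if a wall $W'$ meets $\mathcal F$, it lies in $\mathcal F$. The connected set $\widetilde X\setminus\mathcal F$ contains $\mathcal C$ and misses $W'$. So the far side of $W'$ is strictly contained in $\mathcal F$, and $W'$ is not occupied.

Replacing $(u,K_\pm,N,S,z)$ by $(1-u,K_\mp,S,N,1/z)$ replaces $\zeta$ by $1/\zeta$. Replacing $z$ by $\bar z$ replaces $\zeta$ by $\bar\zeta$. Both changes leave $\mathcal P$ and the mirror pairs unchanged, and they induce homeomorphisms of $\widetilde X$ which permute the walls. We keep $y_0$ and transport $\mathcal C$, $W$, $\mathcal F$ by these homeomorphisms. In this way we may assume that

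*$W$ lies over $(1,\infty)$, and $\mathcal F$ is its upper side.*

Let $\alpha_W\in2\pi\mathbb Z$ be the value of $\alpha$ on $W$. Let $g_s$ be given by Lemma 3.5 after these normalizations. Each $g_s$ is admissible.

**Step 2. Continuation around the loop.** Let $T$ be the set of $s\in(0,2\pi)$ for which $\Phi_{g_s}$ has a zero $y$ with $\tilde\zeta(g_sy,y)\in\mathcal F$. We claim that $T=(0,2\pi)$.

By Lemma 2.3, zeros persist: if $\Phi_{g_s}(y)=0$ and $B$ is a small disk centered at $y$, then $\Phi_{g_{s'}}$ takes both signs in $B$ for $s'$ near $s$, and so it has a zero in $B$. Since $\mathcal F$ is open, $T$ is open.

Apply the same observation at $s=0$ to a mirror pair which occupies $W$. For small $s>0$ we obtain pairs $(g_sy_s,y_s)\in\mathcal P$ converging to it. Their cross-ratios tend to a point of $(1,\infty)$, so by (3.2) they lie in the upper half-plane. Their lifts therefore lie in $\mathcal F$, and $T$ is non-empty.

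Finally, let $s_k\in T$ converge to $s\in(0,2\pi)$. Along a subsequence the corresponding zeros converge to a zero $y$ of $\Phi_{g_s}$. By Lemma 3.5, $(g_sy,y)\in\mathcal P$ and its lift is not on $W$. The lift belongs to $\overline{\mathcal F}=\mathcal F\cup W$, so $s\in T$. Thus $T$ is closed in $(0,2\pi)$, which proves the claim.

We may now choose $s_k\uparrow2\pi$ and pairs $p_k=(g_{s_k}y_k,y_k)\in\mathcal P$ such that

$$
\tilde\zeta(p_k)\in\mathcal F,\qquad y_k\to y_*,\qquad\Phi_R(y_*)=0 .
$$

**Step 3. The case $y_*\notin E$.** Here $p_k$ converges to a mirror pair whose lift is in $\mathcal F\cup W$. By (3.3) the lift is on $W$. Since $\mathcal F$ is the upper side, $\alpha(p_k)$ tends to $\alpha_W$ from above. This contradicts (3.2), because $(s_k/2,s_k/2+\pi)\subset(\pi/2,2\pi)$ for large $k$.

**Step 4. The case $y_*\in E$.** Now both points of $p_k$ tend to $y_*$. Along a subsequence their parameters $\delta_k$ tend to some $j\in\{0,1\}$, and $p_k\in\mathcal P_j$. So the cusp $U_j$ meets $\mathcal F$. By Lemma 3.4 it also meets $\mathcal C$, and therefore it meets $W$. The description of cusps gives

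$$
U_j\cap\mathcal F=U_j\cap\{\alpha>\alpha_W\}. \tag{3.4}
$$

In particular $\alpha(p_k)>\alpha_W$, and (3.2) improves this to $\alpha(p_k)>\alpha_W+s_k/2$. Passing to the limit, and using Lemma 3.4 for the second inequality, we get

$$
\alpha(y_*,j)\ge\alpha_W+\pi,\qquad\alpha(y_0,j)\le\alpha_W .
$$

Since $E$ is connected, there is $y_1\in E$ with $\alpha(y_1,j)=\alpha_W+\pi$. By (3.1) and Lemma 2.4, there are zeros $y_k'\notin E$ of $\Phi_R$ which converge to $y_1$. Both $(Ry_k',y_k')$ and $(y_k',Ry_k')$ are mirror pairs, and their parameters $\delta$ add up to $1$. Choosing one of the two for each $k$, we obtain mirror pairs $p_k'$ which converge to $(y_1,j)$ in $A\times[0,1]$.

The numbers $\alpha(p_k')$ belong to $\pi\mathbb Z$, so they equal $\alpha_W+\pi$ for large $k$. By (3.4), $\tilde\zeta(p_k')\in\mathcal F$. This contradicts (3.3). ∎

## 4. Proofs of Theorems 1.1 and 1.6

Let

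$$
\Lambda=\{e\in\mathbb S^2:\ e\cdot N>0>e\cdot S\}.
$$

This set is a lune, or a hemisphere if $S=-N$. It is connected, contains $e_0$, and has closure $\{e\cdot N\ge0\ge e\cdot S\}$.

**Proposition 4.1.** *Suppose that no reflection $R_e$ with $e\in\Lambda$ is a symmetry. Then*

$$
u\ge u\circ R_e\quad\text{in }H_e \tag{4.1}
$$

*for every $e\in\overline\Lambda$. In particular, $u$ is symmetric with respect to every great circle through $N$ and $S$.*

*Proof.* The set of $e\in\Lambda$ satisfying (4.1) is closed in $\Lambda$, and it is non-empty by Proposition 3.1. We show that it is open.

Let $e$ belong to this set. The reflection $R_e$ is admissible, so (4.1) is strict in $H_e$ by Lemma 2.3. Lemma 2.4 then gives $\nu\cdot e\ne0$ on $\partial H_e$, and (4.1) forces $\nu\cdot e>0$ there.

Suppose that $e_k\to e$ and that $u(x_k)<u(R_{e_k}x_k)$ for some $x_k\in H_{e_k}$. By strictness, a subsequence of $x_k$ converges to a point of $\partial H_e$. The short geodesic from $R_{e_k}x_k$ to $x_k$ shrinks to this point, and its unit tangent tends to $e$. So $u$ increases along it for large $k$, a contradiction.

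Thus (4.1) holds on $\Lambda$, and on $\overline\Lambda$ by continuity. If a unit vector $m$ is orthogonal to $N$ and $S$, then $\pm m\in\overline\Lambda$, and hence $u=u\circ R_m$. ∎

For $a\in\mathbb R^3$, set

$$
u_a(x)=\nabla u(x)\cdot(a\times x),\qquad x\in D^*.
$$

**Lemma 4.2.** *If $u_a=0$ in $D$ for some $a\ne0$, then $\mathbf v$ is zonal, and $K_\pm$ are points or caps centered at the two opposite poles of the axis $\mathbb Ra$.*

*Proof.* The function $a\cdot x$ is constant along each $\Gamma_t$, $0<t<1$, so these curves are circles about the axis. Hence $\mathbf v$ is zonal. The sets $\{u>t\}$ are nested caps centered at one pole, and their intersection is $K_+$. The sets $\{u<t\}$ are nested caps centered at the other pole, and their intersection is $K_-$. ∎

### 4.1. Proofs of Theorems 1.1 and 1.6

In these theorems $K_\pm$ are of type (P) or (C). Every symmetry therefore fixes $N$, and Proposition 4.1 applies. If $S=-N$, then $u$ is symmetric with respect to all great circles through $N$, and $\mathbf v$ is zonal. This proves Theorem 1.6(2).

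In Theorems 1.1 and 1.6(1) we may take $K_+=\{N\}$, and it remains to prove that $S=-N$. Suppose instead that $N$ and $S$ are linearly independent. Put

$$
m=\frac{N\times S}{|N\times S|},\qquad D^+=D\cap H_m .
$$

The set $D^+$ is connected. Since $u=u\circ R_m$, the functions $u_N$ and $u_S$ are odd under $R_m$. They are bounded and belong to $C^1(D^*)$. Rotations commute with $\Delta$, so both are weak solutions of

$$
\Delta w+f'(u)w=0\quad\text{in }D, \tag{4.2}
$$

where $f'(u)$ is locally bounded.

For $x\in D^+$, the vector $e=(N\times x)/|N\times x|$ satisfies $e\cdot x=e\cdot N=0$ and $e\cdot S<0$. Thus $e\in\overline\Lambda$ and $x\in\partial H_e$. Differentiating (4.1) at $x$ gives $u_N(x)\ge0$.

If $u_N$ vanishes identically in $D^+$, then it vanishes in $D$, and Lemma 4.2 gives $S=-N$. So we may assume, by the Harnack inequality [11, Theorem 8.20], that $u_N>0$ in $D^+$. When $K_-$ is a cap, $\nabla u$ on $\partial K_-$ is a negative multiple of the tangential part of $S$. Hence

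$$
u_N>0,\qquad u_S=0\qquad\text{on }\partial K_-\cap H_m. \tag{4.3}
$$

Define $\theta=\arctan(u_S/u_N)$ and $\mu=u_N^2+u_S^2$. By (4.2), the field

$$
\mu\nabla\theta=u_N\nabla u_S-u_S\nabla u_N
$$

is weakly divergence-free in $D^+$. Let $\eta$ be Lipschitz with compact support in $H_m$. By (4.3), the function $\theta\eta^2$ is Lipschitz on $\overline{D^+}$ and vanishes on $\partial D^+$. Testing with it and using $|\theta|\le\pi/2$, we obtain

$$
\int_{D^+}\mu\,\eta^2|\nabla\theta|^2\le4\int_{D^+}\mu\,\theta^2|\nabla\eta|^2\le\pi^2\int_{D^+}\mu\,|\nabla\eta|^2. \tag{4.4}
$$

Choose logarithmic cut-off functions $0\le\eta_k\le1$ which vanish near $N$ and $S$, tend to $1$ pointwise in $A$, and satisfy $\int|\nabla\eta_k|^2\to0$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We take

$$
\eta(x)=\eta_k(x)\,\chi(x\cdot m/\varepsilon).
$$

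On $D^*\cap\operatorname{supp}\eta_k$, oddness and $C^1$ regularity give $\mu\le C_k(x\cdot m)^2$. Since $\mu$ is also bounded, the right side of (4.4) is at most $C\int|\nabla\eta_k|^2+C_k'\varepsilon$. Letting $\varepsilon\to0$ and then $k\to\infty$ shows that $\theta$ is constant.

Therefore $u_S=\lambda u_N$ in $D^+$ for some $\lambda\in\mathbb R$. By oddness, $u_a=0$ in $D$ for $a=S-\lambda N\ne0$. Lemma 4.2 gives $S=-N$, contrary to linear independence. ∎

### 4.2. Proofs of Corollaries 1.2 and 1.3

A stream function on $\mathbb S^2$ has at least two critical points, so the first assertion of Corollary 1.2 follows from Theorem 1.1. If all critical points are non-degenerate, the number of extrema minus the number of saddles is $2$. This gives the second assertion.

For Corollary 1.3, let $u$ be a stream function and let $N,S$ be the critical points of $\omega$. As in Proposition 2.1, each level set of $\omega$ in $\mathbb S^2\setminus\{N,S\}$ is a single Jordan curve. Since $\mathbf v\cdot\nabla\omega=0$, we have $u=G(\omega)$ there, with $G$ smooth. The divergence theorem gives

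$$
-G'(t)\int_{\{\omega=t\}}|\nabla\omega|\,ds=\int_{\{\omega>t\}}\omega,\qquad\min\omega<t<\max\omega .
$$

The right side is clearly positive if $t\ge0$. If $t<0$, it equals $-\int_{\{\omega\le t\}}\omega>0$, because $\omega$ has mean zero. Thus $G'\ne0$, and $\mathbf v$ does not vanish outside $\{N,S\}$. By Theorem 1.1 the flow is zonal.

The vorticity is then a strictly monotone function of latitude. It is therefore determined up to rotation by its distribution function, which is constant on the orbit. ∎

## 5. Proof of Theorem 1.7

Here $K_-$ is of type (F), while $K_+$ is a point in part (1) and of type (F) in part (2). We use the freedom in the choice of marked points.

The symmetries form a compact subgroup $\mathcal G$ of $O(3)$. This group depends only on $u|_D$, and not on the marked points. Let $S$ be any interior point of $K_-$. Choose a marked point of $K_+$, and replace it by a point $N$ of its $\mathcal G$-orbit nearest to $S$. Since $\mathcal G$ preserves $K_+$, the point $N$ is again an allowed marked point.

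If $e\cdot N>0>e\cdot S$, then

$$
R_eN\cdot S=N\cdot S-2(e\cdot N)(e\cdot S)>N\cdot S .
$$

So $R_eN$ is nearer to $S$ than $N$ is, and $R_e\notin\mathcal G$. Proposition 4.1 therefore applies to the extension of $u$ associated with $N$ and $S$. It shows that $\mathcal G$ contains the reflection in a great circle through $S$.

This holds for every interior point $S$ of $K_-$, and finitely many great circles cannot cover an open set. Hence $\mathcal G$ is infinite. An infinite compact subgroup of $O(3)$ has positive dimension, so it contains all rotations about some axis $\mathbb Ra$. Then $u_a=0$ in $D$, and Lemma 4.2 gives both parts of the theorem. ∎
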